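# The possible Hilbert functions and extremal Betti numbers of a graded module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herzog, Sharifan and Varbaro described the possible extremal Betti numbers of a homogeneous ideal in characteristic 0. We determine which extremal Betti numbers, positions and values, can occur together with which Hilbert functions. We do this over any field and for the quotients of any graded free module. The answer is one chain of Macaulay-type inequalities along the boundary of the Betti table.

## 1. Previous results and what is new

Extremal Betti numbers were introduced in [BCP]. To my knowledge, the best previous results are the following.

* **Extremal Betti numbers alone.** Ideals in characteristic 0 are treated by Crupi–Utano [CU] and Herzog–Sharifan–Varbaro [HSV]. The zero-generic initial ideals of Caviglia–Sbarra [CS] show that the answer for ideals is independent of the characteristic. Crupi [Cr] treats submodules of $S^r$ in characteristic 0, by asking for a matrix that distributes the Betti numbers among $r$ ideals. Squarefree and $t$-spread versions are in [AC] and [AFC].
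* **Hilbert functions under restrictions on the Betti table.** Murai [Mu] characterizes the Hilbert functions of ideals of bounded regularity. In characteristic 0 he also finds the largest Betti table for a given Hilbert function under certain vanishing conditions, including bounds on regularity and projective dimension. Björner–Kalai [BK] characterize the pairs ($f$-vector, homology ranks) of simplicial complexes. This concerns the extremal Betti numbers on one antidiagonal.
* **Componentwise linear ideals.** Adiprasito–Björner–Goodarzi [ABG] characterize their Betti tables. With [CS], this allows one to decide our problem for ideals by searching through entire Betti tables.

We prove the following over every field.

1. Theorem A parametrizes all pairs (Hilbert function, extremal Betti numbers) of quotients of an arbitrary graded free module. It also gives sharp upper bounds for the other Betti numbers.
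2. Theorem B turns this into a test for a given pair. The test involves $\delta$ auxiliary integers, where $\delta$ is explicit and bounded independently of the regularity and the rank. If $\delta=0$, it is a direct check of inequalities. If $\delta>0$, a finite search over these integers remains.
3. Theorem C has no auxiliary integers. It characterizes the extremal Betti numbers of modules and gives the largest and smallest Hilbert functions compatible with them. It also lists all compatible codimensions and multiplicities.

Apart from the first assertion of Theorem C, these results appear to be new already for ideals in characteristic 0. For ideals, that first assertion corrects the numerical condition in the arXiv version of [HSV], which is not sufficient when there are three corners (§8).

## 2. Statements

Let $K$ be a field and $S=K[x_1,\dots,x_n]$. Let $F=\bigoplus_{h=1}^r Se_h$, where $\deg e_h=d_h$ and $0\le d_1\le\dots\le d_r$. For a graded quotient $M$ of $F$ put
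$$B_M(i,j)=\beta_{i,i+j}(M),\qquad P_M(t)=(1-t)^n\sum_j(\dim_K M_j)\,t^j .$$
The polynomial $P_M$ and the Hilbert function determine each other. For a proper ideal $I$ and $i\ge1$ we have $B_{S/I}(i,j)=\beta_{i-1,i+j}(I)$.

### Shapes

The *cell* $(i,j)\in\{0,\dots,n\}\times\mathbb N$ lies in column $i$ and row $j$. Rows are numbered downwards, as in a Betti table. A *shape* $Y$ is a nonempty finite set of cells that is closed under decreasing either coordinate. Its maximal cells are its *corners*
$$(i_1,j_1),\dots,(i_k,j_k),\qquad i_1>\dots>i_k,\quad j_1<\dots<j_k .$$

For $b\in\mathbb N^k$, we say that $M$ has *type* $(Y,b)$ if $B_M$ vanishes outside $Y$ and $B_M(i_s,j_s)=b_s$ for all $s$. If all $b_s>0$, this says exactly that the extremal Betti numbers of $M$ are $\beta_{i_s,i_s+j_s}(M)=b_s$.

### The operators of Green and Macaulay

Put $F^{(i)}=\bigoplus_h K[x_1,\dots,x_i]e_h$. Let $\operatorname{Mon}(i,j)$ be the set of its monomials of degree $j$, and let $f(i,j)$ be their number. Order these monomials by setting $x^ae_h>x^{a'}e_{h'}$ if $h<h'$, or if $h=h'$ and $x^a>_{\rm lex}x^{a'}$.

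For $0\le a\le f(i,j)$, let $T_{i,j}(a)$ consist of the $a$ **smallest** elements of $\operatorname{Mon}(i,j)$. Define nondecreasing functions $G_{i,j}$ (for $i\ge1$) and $E_{i,j}$ by
$$T_{i-1,j}(G_{i,j}(a))=T_{i,j}(a)\cap\operatorname{Mon}(i-1,j),$$
$$T_{i,j+1}(E_{i,j}(a))=\{m\in\operatorname{Mon}(i,j+1):\text{ all degree-}j\text{ divisors of }m\text{ lie in }T_{i,j}(a)\}.$$
The last set is indeed a segment of smallest elements. Basis elements of degree $j+1$ are smallest and belong to it. Any other $m$ has largest divisor $m/x_{\max(m)}$, and this divisor is a weakly increasing function of $m$.

These operators are explicit. Let $F=S$ and $j\ge1$, and write $a=\sum_{l=1}^j\binom{a_l}{l}$ with $a_j>\dots>a_1\ge0$. With the convention $\binom pq=0$ for $p<q$, the classical formulas are
$$G_{i,j}(a)=\sum_l\binom{a_l-1}{l},\qquad E_{i,j}(a)=\sum_l\binom{a_l+1}{l+1}.$$
For $j=0$ we have $G_{i,0}(a)=a$ and $E_{i,0}(a)=ia$. For general $F$, distribute $a$ over the summands with $d_h\le j$, filling them from last to first. Then apply these formulas in degree $j-d_h$ and add the results. For $E$, add also $\#\{h:d_h=j+1\}$.

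### Admissible vectors

Let $(\lambda_j,j)$ be the last cell of $Y$ in row $j$, and let $(i,\mu_i)$ be its last cell in column $i$. Consider integer vectors
$$w=(u_0,\dots,u_{j_k};\,v_0,\dots,v_{i_1}),\qquad v_0=0 .$$
Write $u_j$ on the right edge of the cell $(\lambda_j,j)$ and $v_i$ on the bottom edge of the cell $(i,\mu_i)$. Walking along the boundary of $Y$ from top right to bottom left orders these edges and entries, from $u_0$ to $v_0$.

Call $w$ *admissible* if $0\le u_j\le f(\lambda_j,j)$, $0\le v_i\le f(i,\mu_i)$, and the following hold:

* **(A1)** $u_{j+1}\le E_{i,j}(u_j)$ whenever $\lambda_j=\lambda_{j+1}=i$;
* **(A2)** $v_i\le u_j$ whenever $(i,j)$ is a corner;
* **(A3)** $v_{i-1}\le G_{i,j}(v_i)$ whenever $\mu_i=\mu_{i-1}=j$;
* **(A4)** $u_{j+1}\le E_{i-1,j}(G_{i,j}(v_i))$ whenever $\mu_i=j<\mu_{i-1}$.

There is exactly one inequality for each pair of consecutive entries. It bounds the later entry by a nondecreasing function of the earlier one. Put
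$$b_s(w)=u_{j_s}-v_{i_s},\qquad P_w(t)=\sum_{j=0}^{j_k}u_j\,t^j(1-t)^{\lambda_j}+\sum_{i=1}^{i_1}v_i\,t^{\mu_i+1}(1-t)^{i-1}.$$

**Theorem A.** *A quotient $M$ of $F$ of type $(Y,b)$ with $P_M=P$ exists if and only if $(P,b)=(P_w,b(w))$ for an admissible $w$. More precisely:*

1. *Each admissible $w$ determines a submodule $L_w=\bigoplus I_he_h$, with all $I_h$ strongly stable ($0$ and $S$ allowed), such that $F/L_w$ has type $(Y,b(w))$ and $P_{F/L_w}=P_w$.*
2. *For each quotient $M$ of type $(Y,b)$ there is an admissible $w$ with $b(w)=b$, $P_w=P_M$, and $B_M(i,j)\le B_{F/L_w}(i,j)$ for all $i,j$.*

Let $D=\max_s(i_s+j_s)$, and fix $\sigma$ with $i_\sigma+j_\sigma=D$. Call $v_i$ *free* if $i>i_\sigma$ and column $i$ contains no corner. Call $u_j$ *free* if $j>j_\sigma$ and row $j$ contains no corner. The number of free entries is
$$\delta=i_1+j_k-D-k+1\ \le\ \min(i_1-i_k,\ j_k-j_1)-k+1 .$$
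In particular, $\delta=0$ if $k=1$, or if the corners lie in consecutive columns, or in consecutive rows.

**Theorem B.** *Let $P\in\mathbb Z[t]$ and $b\in\mathbb N^k$. If a quotient of type $(Y,b)$ has $P_M=P$, then*
$$\deg P\le D\quad\text{and}\quad [t^D]P=\sum_{s:\ i_s+j_s=D}(-1)^{i_s}b_s. \tag{1}$$
*Assume (1). Then each integer choice of the $\delta$ free entries extends, by triangular substitution, to a unique integer vector $w$ with $P_w=P$ and $b(w)=b$. The quotient exists if and only if one of these vectors is admissible.*

For the next theorem assume that all $b_s>0$ and that $i_k\ge1$. The latter condition is automatic for $S/I$ with $0\ne I\ne S$. Define two vectors.

* For $\overline w$, start with $\overline u_0=f(i_1,0)$ and walk forwards. Take equality in (A1), (A3) and (A4), except that $\overline v_0=0$. At the $s$-th corner put $g_s=\overline u_{j_s}$ and $\overline v_{i_s}=g_s-b_s$. Stop if this number is negative.
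* For $\underline w$, start with $\underline v_0=0$ and walk backwards. Take the least nonnegative value allowed by (A1), (A3) and (A4). At the $s$-th corner put $\underline u_{j_s}=\underline v_{i_s}+b_s$.

Put $\kappa_c(w)=v_{c+1}+\sum_{j:\,\lambda_j=c}u_j$, where $v_{i_1+1}=0$.

**Theorem C.** *A quotient of $F$ of type $(Y,b)$ exists if and only if $b_s\le g_s$ for $s=1,\dots,k$. In that case:*

1. *Among the quotients of type $(Y,b)$, the module $F/L_{\overline w}$ has the largest Hilbert function and $F/L_{\underline w}$ has the smallest, in all degrees simultaneously.*
2. *A quotient of type $(Y,b)$ with codimension $c$ and multiplicity $e$ exists if and only if either*
   * *$0\le c<i_k$ and $1\le e\le\overline v_{c+1}$, or*
   * *$c=i_k$ and $\kappa_c(\underline w)\le e\le\kappa_c(\overline w)-\overline v_c$.*

For $F=S$, composing the operators gives $g_1=\binom{i_1+j_1-1}{j_1}$ and
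$$g_{s+1}=\sum_{l=1}^{j_s}\binom{a_l-(i_s-i_{s+1})+(j_{s+1}-j_s)}{l+(j_{s+1}-j_s)}, \tag{2}$$
where $g_s-b_s=\sum_{l=1}^{j_s}\binom{a_l}{l}$ is the Macaulay representation.

## 3. Three lemmas

The first two lemmas are known.

**Lemma 1.** *Let $K$ be infinite, let $Q$ be a graded quotient of $F^{(i)}$, and let $j\ge0$.*

(a) *If $i\ge1$ and $y$ is a general linear form in $x_1,\dots,x_i$, then $\dim(Q/yQ)_j\le G_{i,j}(\dim Q_j)$.*

(b) *$\dim Q_{j+1}\le E_{i,j}(\dim Q_j)$.*

*Proof.* Part (a) is Green's theorem [Gr], extended to modules in every characteristic by the main theorem of Greco [Gre].

Part (b) is Macaulay's theorem, extended to modules by Hulett [Hu]. It follows from (a) by Green's argument. Sorting monomials by their last variable gives
$$E_{i,j}(a)=f(0,j+1)+\sum_{\ell=1}^i|T_{i,j}(a)\cap\operatorname{Mon}(\ell,j)|.$$
If $Q=Q^{(i)},Q^{(i-1)},\dots,Q^{(0)}$ are successive general hyperplane sections, then
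$$\dim Q_{j+1}\le\dim Q^{(0)}_{j+1}+\sum_{\ell=1}^i\dim Q^{(\ell)}_j .$$
Take $a=\dim Q_j$ and compare termwise, using (a) repeatedly. ∎

For a quotient $M$ of $F$, put $M^{(i)}=M/(x_{i+1},\dots,x_n)M$. Put $A^{(i)}=0:_{M^{(i)}}x_i$ for $i\ge1$, and $A^{(0)}=M^{(0)}$. Set
$$\eta(i,j)=\dim M^{(i)}_j,\qquad \alpha(i,j)=\dim A^{(i)}_j .$$
In general coordinates, $\eta$ is the sectional matrix of [BR]. With entries in negative rows equal to zero, we have
$$\eta(0,j)=\alpha(0,j),\qquad \eta(i,j)=\eta(i-1,j)+\eta(i,j-1)-\alpha(i,j-1)\quad(i\ge1). \tag{3}$$

**Lemma 2** (cf. Aramova–Herzog [AH]). *Suppose that all $A^{(i)}$ have finite length. Then $B_M(0,j)=\alpha(0,j)$ and*
$$B_M(i,j)\le\sum_{\ell=i}^n\binom{\ell-1}{i-1}\alpha(\ell,j)\qquad(i\ge1). \tag{4}$$
*If $M$ has type $(Y,b)$, then $\alpha$ vanishes outside $Y$ and $\alpha(i_s,j_s)=b_s$.*

*Proof.* The statement about column $0$ is clear. Let $\mathbf x=x_1,\dots,x_{\ell-1}$. The Koszul complex of $x_\ell$ on $M^{(\ell)}$ has $H_0=M^{(\ell-1)}$ and $H_1=A^{(\ell)}(-1)$. This gives exact sequences of Koszul homology
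$$H_{i-1}(\mathbf x;A^{(\ell)})_{i+j-1}\to H_i(\mathbf x,x_\ell;M^{(\ell)})_{i+j}\to H_i(\mathbf x;M^{(\ell-1)})_{i+j}\to H_{i-2}(\mathbf x;A^{(\ell)})_{i+j-1}.$$
The first term has dimension at most $\binom{\ell-1}{i-1}\alpha(\ell,j)$, which proves (4). The last term vanishes if $\alpha(\ell,j+1)=0$.

Suppose that $\alpha$ vanishes at all cells $\ge(i,j)$ other than $(i,j)$. We claim that $B_M(i,j)=\alpha(i,j)$, and we may assume $i\ge1$. The middle map above is an isomorphism for all $\ell>i$. Hence $B_M(i,j)=\dim\operatorname{Soc}(M^{(i)})_j$. This equals $\alpha(i,j)$ because $A^{(i)}_{j+1}=0$.

Apply the claim first to the maximal cells of the finite support of $\alpha$. This shows that the support lies in $Y$. Then apply it to the corners of $Y$. ∎

**Lemma 3.** *Let $\eta,\alpha$ be any arrays satisfying (3), with $\alpha=0$ outside $Y$. Define $w$ by*
$$u_j=\eta(\lambda_j,j),\qquad v_i=\eta(i,\mu_i)-\alpha(i,\mu_i). \tag{5}$$
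*Then $w$ determines $\eta$ outside $Y$, and $(1-t)^n\sum_j\eta(n,j)t^j=P_w$.*

*Proof.* Label the step $(i,j)\to(i+1,j)$ by $\eta(i,j)$, and the step $(i,j)\to(i,j+1)$ by $\eta(i,j)-\alpha(i,j)$. The steps leaving $Y$ carry the entries of $w$.

At a cell outside $Y$, the value of $\eta$ is the sum of the incoming labels by (3); in column $0$ all these numbers vanish. Both outgoing labels equal this value. So $\eta$ at a cell outside $Y$ is a sum over the steps leaving $Y$. Each step contributes its label times the number of right/down lattice paths from its endpoint to that cell.

For $p\le n$, the paths from $(p,q)$ to the cells $(n,j)$ have generating function $t^q/(1-t)^{n-p+1}$. The endpoints in question are $(\lambda_j+1,j)$ and $(i,\mu_i+1)$. Finally, if $(n,j)\in Y$, then $\lambda_j=n$ and $\eta(n,j)=u_j$. Summing these contributions gives $P_w/(1-t)^n$. ∎

## 4. Proof of Theorem A(1)

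Let $w$ be admissible. We encode monomials by lattice paths, a device also used in [ABG].

### The construction

For $m=x^ae_h$ put $p_m(i)=d_h+a_1+\dots+a_i$ for $0\le i\le n$. The *path* of $m$ starts at $(0,d_h)$. For $i=1,\dots,n$, it steps right into column $i$ and descends to row $p_m(i)$. It then takes one more step to the right.

If $d_h\le j_k$, the path starts in $Y$ and crosses exactly one boundary edge, which we call the *exit* of $m$. The exit is never the edge of $v_0$. By comparing the path with the end vertex of an edge, we obtain:

> $(\ast)$ The exit of $m$ is at or before the edge of $u_j$ if and only if $p_m(\lambda_j)\le j$. For $i\ge1$, it is at or before the edge of $v_i$ if and only if $p_m(i-1)\le\mu_i$.

For $i\ge1$ and $j\ge d_h$, let $m[i,j]\in\operatorname{Mon}(i,j)$ be the monomial in $Se_h$ with
$$p_{m[i,j]}(\ell)=\min(p_m(\ell),j)\qquad\text{for }\ell<i.$$
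Put also $m[0,d_h]=e_h$.

Consider a boundary edge that belongs to the cell $(i,j)$ and carries the entry $z$. We say that $m$ *passes* at this edge if $m[i,j]\in T_{i,j}(z)$. Let $\mathcal O$ be the set of monomials $x^ae_h$ with $d_h\le j_k$ that pass at their exit.

**Claim.** *Let $m,m'\in Se_h$ be monomials with $p_{m'}\le p_m$ pointwise. If $m\in\mathcal O$, then $m'\in\mathcal O$.*

*Proof.* By $(\ast)$, the exit of $m'$ is at or before that of $m$. We first show that $m$ passes at the exit of $m'$.

We may assume that the exits differ. All cells belonging to the edges between them, inclusive, lie in rows $\ge d_h$, because the exit cell of $m'$ does. They also lie in columns $\ge1$. Otherwise $m$ would exit from $(0,d_h)$ on its first step, and so would $m'$.

We use two implications.

* The monomial $m[i,j]$ divides $m[i,j+1]$. So $m[i,j+1]\in T_{i,j+1}(E_{i,j}(z))$ implies $m[i,j]\in T_{i,j}(z)$.
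* We have $m[i,j]\le m[i-1,j]$ in the monomial order. So $m[i-1,j]\in T_{i-1,j}(G_{i,j}(z))$ implies $m[i,j]\in T_{i,j}(z)$.

Walk backwards along the boundary from the exit of $m$. If $m$ passes at an edge, then it passes at the preceding one. For a step of kind (A1), use the first implication. For (A2), use $T_{i,j}(v_i)\subseteq T_{i,j}(u_j)$. For (A3), use the second implication. For (A4), use the first and then the second.

Thus $m$ passes at the exit of $m'$, whose cell we call $(i,j)$. Since $p_{m'}\le p_m$, we have $m'[i,j]\le m[i,j]$. Hence $m'$ passes there too. ∎

Dividing by a variable weakly decreases $p_m$, and so does replacing a variable by one of larger index. By the Claim, the monomials outside $\mathcal O$ therefore span a submodule $L_w=\bigoplus I_he_h$ with every $I_h$ strongly stable.

### The invariants of $F/L_w$

Put $\eta'(i,j)=|\mathcal O\cap\operatorname{Mon}(i,j)|$ and $\alpha'(0,j)=\eta'(0,j)$. For $i\ge1$ put
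$$\alpha'(i,j)=\#\{m\in\mathcal O\cap\operatorname{Mon}(i,j):x_im\notin\mathcal O\}.$$
These arrays satisfy (3).

A monomial $q\neq1$ of a strongly stable ideal is a minimal generator exactly when $q/x_{\max(q)}$ is not in the ideal. So $\alpha'(i,j)$, for $i\ge1$, counts the minimal generators of $L_w$ of degree $j+1$ with last variable $x_i$. The Eliahou–Kervaire formula [EK], valid over any field, now reads
$$B_{F/L_w}(0,j)=\alpha'(0,j),\qquad B_{F/L_w}(i,j)=\sum_{\ell=i}^n\binom{\ell-1}{i-1}\alpha'(\ell,j)\quad(i\ge1). \tag{6}$$

We check that $\alpha'$ vanishes outside $Y$. In column $0$ this holds by the definition of $\mathcal O$. Let $(i,j)\notin Y$ with $i\ge1$, and let $m\in\mathcal O\cap\operatorname{Mon}(i,j)$. The paths of $m$ and $x_im$ agree until they reach $(i,j)$. They therefore have the same exit, and the same monomial is tested there. Hence $x_im\in\mathcal O$.

A monomial $m\in\operatorname{Mon}(\lambda_j,j)$ exits at the edge of $u_j$, and $m[\lambda_j,j]=m$. Therefore
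$$\mathcal O\cap\operatorname{Mon}(\lambda_j,j)=T_{\lambda_j,j}(u_j). \tag{7}$$
For $i\ge1$ and $m\in\operatorname{Mon}(i,\mu_i)$, the monomial $x_im$ exits at the edge of $v_i$, and $(x_im)[i,\mu_i]=m$. So exactly $v_i$ such monomials $m$ have $x_im\in\mathcal O$.

Thus (5), applied to $\eta'$ and $\alpha'$, returns $w$. Lemma 3 gives $P_{F/L_w}=P_w$. By (6), $B_{F/L_w}$ vanishes outside $Y$, and its value at the $s$-th corner is $\alpha'(i_s,j_s)=u_{j_s}-v_{i_s}$. ∎

## 5. Proof of Theorem A(2)

Let $M$ have type $(Y,b)$. Extending $K$ changes none of the invariants involved, so we assume that $K$ is infinite.

Let $\Gamma^{(i)}$ be the largest submodule of finite length of $M^{(i)}$. For $i=n,\dots,1$ in turn, change the coordinates $x_1,\dots,x_i$ so that:

* $x_i$ is a nonzerodivisor on $M^{(i)}/\Gamma^{(i)}$;
* $x_i$ satisfies Lemma 1(a) for both $M^{(i)}$ and $M^{(i)}/\Gamma^{(i)}$ in all degrees $\le j_k$.

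Then $A^{(i)}\subseteq\Gamma^{(i)}$, so Lemma 2 applies. Define $w$ by (5). Lemmas 2 and 3 give $b(w)=b$ and $P_w=P_M$.

### Admissibility

The bounds on the entries, the equality $v_0=0$ and (A2) are clear. Condition (A1) is Lemma 1(b) for $M^{(i)}$.

Fix $1\le i\le i_1$ and put $j=\mu_i$. The top-degree part of $\Gamma^{(i)}$ lies in $A^{(i)}$, and $A^{(i)}$ vanishes in degrees $>j$. Hence
$$\Gamma^{(i)}_{>j}=0\qquad\text{and}\qquad\Gamma^{(i)}_j=A^{(i)}_j.$$
It follows that $v_i=\dim(M^{(i)}/\Gamma^{(i)})_j$.

Let $C$ be the image of $\Gamma^{(i)}$ in $M^{(i-1)}$. Then $Q=M^{(i-1)}/C$ is the reduction of $M^{(i)}/\Gamma^{(i)}$ modulo $x_i$. By the choice of $x_i$,
$$\dim Q_j\le G_{i,j}(v_i).$$

Suppose $\mu_{i-1}=j$. If $i=1$, then (A3) is trivial. Otherwise $C\subseteq\Gamma^{(i-1)}$ gives
$$v_{i-1}=\dim(M^{(i-1)}/\Gamma^{(i-1)})_j\le\dim Q_j,$$
which proves (A3).

Suppose $\mu_{i-1}>j$. Then $\lambda_{j+1}=i-1$. Since $C_{j+1}=0$, Lemma 1(b) gives
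$$u_{j+1}=\dim Q_{j+1}\le E_{i-1,j}(\dim Q_j),$$
which proves (A4).

### The bound on the Betti numbers

Let $\eta',\alpha'$ be the arrays of $F/L_w$, and put $\Delta=\eta'-\eta$. By Lemma 3 and (5), $\Delta$ vanishes outside $Y$ and at the last cell of each row of $Y$. In particular, $\Delta(n,j)=0$ for all $j$.

For $1\le i\le\lambda_j$, equation (7) gives $\eta'(i-1,j)=G_{i,j}(\eta'(i,j))$, whereas $\eta(i-1,j)\le G_{i,j}(\eta(i,j))$. By descending induction on $i$, we get $\Delta\ge0$ everywhere. This settles column $0$.

For $i\ge1$ put $\gamma_0=0$ and $\gamma_\ell=\binom{\ell-1}{i-1}$ for $\ell\ge1$. Use (3), (4) and (6), and sum by parts as in [Bi]:
$$B_{F/L_w}(i,j)-B_M(i,j)\ \ge\ \sum_{\ell=1}^n\gamma_\ell\,(\alpha'-\alpha)(\ell,j)
=\sum_{\ell=1}^n\gamma_\ell\,\Delta(\ell,j)+\sum_{\ell=0}^{n-1}(\gamma_{\ell+1}-\gamma_\ell)\,\Delta(\ell,j+1).$$
The right side is nonnegative. ∎

## 6. Proof of Theorem B

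A term of $P_w$ attached to the cell $(i,j)$ has degree at most $i+j\le D$. Every cell of $Y$ with $i+j=D$ is a corner, and it contributes $(-1)^i(u_j-v_i)$ to $[t^D]P_w$. So $(P_w,b(w))$ satisfies (1) for every integer vector $w$. By Theorem A, condition (1) is necessary.

Now assume (1), fix the free entries, and substitute
$$v_{i_s}=u_{j_s}-b_s\quad(s<\sigma),\qquad u_{j_s}=v_{i_s}+b_s\quad(s>\sigma).$$
The remaining unknowns are $u_0,\dots,u_{j_\sigma}$ and $v_1,\dots,v_{i_\sigma}$.

Modulo $t^{j_\sigma+1}$, the only terms of $P_w$ that survive are those of $u_j$ with $j\le j_\sigma$ and those of $v_i$ with $i>i_\sigma$. The term of $v_{i_s}$ is divisible by $t^{j_s+1}$. So for $j\le j_\sigma$, the coefficient of $t^j$ is $u_j$ plus an integral affine function of $u_0,\dots,u_{j-1}$. Hence the congruence $P_w\equiv P\pmod{t^{j_\sigma+1}}$ has a unique integer solution $u_0,\dots,u_{j_\sigma}$.

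Modulo $(1-t)^{i_\sigma}$, the only surviving terms are those of $v_i$ with $i\le i_\sigma$ and those of $u_j$ with $j>j_\sigma$. The term of $u_{j_s}$ is divisible by $(1-t)^{i_s}$. Expand in powers of $1-t$. For $1\le i\le i_\sigma$, the coefficient of $(1-t)^{i-1}$ is $v_i$ plus an integral affine function of $v_1,\dots,v_{i-1}$. Hence $P_w\equiv P\pmod{(1-t)^{i_\sigma}}$ has a unique integer solution $v_1,\dots,v_{i_\sigma}$.

For the resulting $w$, the difference $P_w-P$ has degree at most $D$. It is divisible by $t^{j_\sigma+1}(1-t)^{i_\sigma}$, which has degree $D+1$. Therefore $P_w=P$.

By construction, $b_s(w)=b_s$ for $s\ne\sigma$. Comparing (1) for $b$ and for $b(w)$ gives $b_\sigma(w)=b_\sigma$. Theorem A completes the proof. ∎

## 7. Proof of Theorem C

Let $W$ be the set of admissible vectors $w$ with $b(w)=b$. Suppose $w\in W$. Since $E$ and $G$ are nondecreasing, forward induction along the boundary shows that the construction of $\overline w$ does not stop early and that $w\le\overline w$. Thus $b_s\le g_s$ for all $s$. Conversely, if these inequalities hold, then $\overline w\in W$. By Theorem A, this proves the existence criterion.

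Assume now that $W\neq\emptyset$. Backward induction shows that $\underline w$ is defined, lies in $W$, and satisfies $\underline w\le w$ for all $w\in W$. Every coefficient of the series $P_w/(1-t)^n$ is a nonnegative linear combination of the entries of $w$. This proves part 1.

For part 2, note that the entries of $w$ are nonnegative. A module with $P_M=P_w$ therefore has codimension $c=\min\{c':\kappa_{c'}(w)>0\}$ and multiplicity $\kappa_c(w)$. Since $u_{j_k}\ge b_k>0$, we have $c\le i_k$.

**The case $c<i_k$.** Here $\kappa_c(w)=v_{c+1}\le\overline v_{c+1}$. Conversely, let $1\le e\le\overline v_{c+1}$. Modify $\overline w$ by setting $v_{c+1}=e$ and $v_i=0$ for $i\le c$. If $c+1=i_k$, set also $u_{j_k}=e+b_k$. The result lies in $W$ and gives codimension $c$ and multiplicity $e$.

**The case $c=i_k$.** The relevant vectors are those $w\in W$ with $v_i=0$ for all $i\le c$. The least of them is $\underline w$. The greatest, $w^+$, is obtained from $\overline w$ by setting these $v_i$ to $0$ and $u_{j_k}$ to $b_k$. Since $\kappa_c(w^+)=\kappa_c(\overline w)-\overline v_c$, the stated bounds hold and are attained.

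It remains to obtain the intermediate values. Given $w\in W$ with $w\ne\underline w$, find the last entry in boundary order at which they differ. It is not of the form $u_{j_s}$, since then they would also differ at $v_{i_s}$. Decrease this entry by $1$. If it is $v_{i_s}$, decrease $u_{j_s}$ by $1$ as well.

The new vector lies in $W$. Indeed, the decreased entry is still at least the corresponding entry of $\underline w$, and all later entries agree with $\underline w$. The move lowers $\kappa_c$ by at most $1$, because $u_{j_s}$ counts in $\kappa_{i_s}$ while $v_{i_s}$ counts in $\kappa_{i_s-1}$. Repeating the move leads from $w^+$ to $\underline w$, so every intermediate multiplicity occurs. ∎

## 8. Examples and a corollary

### The Hilbert function imposes further conditions

Let $F=S=K[x_1,x_2,x_3]$, with corners $(3,3)$ and $(2,5)$, and let $b_2=2$. By (2), the possible positive values of $b_1$ are $1,2,3$.

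Now prescribe the Hilbert function $1,3,6,10,10,12,12,12,\dots$. Condition (1) holds for every $b_1$, and $\delta=0$. Theorem B gives
$$u=(1,3,6,10,b_1,2),\qquad v_3=10-b_1,\qquad v_2=v_1=0 .$$
Condition (A1) excludes $b_1=1$, because $E_{2,4}(1)=1<2$. Condition (A4) excludes $b_1=3$, because $E_{2,3}(G_{3,3}(7))=2<3$. For $b_1=2$ the vector is admissible, and
$$L_w=(x_1^4,\ x_1^3x_2,\ x_1^2x_2^2,\ x_1^3x_3,\ x_1^2x_2x_3,\ x_1x_2^5,\ x_2^6).$$

### The numerical condition of [HSV]

Condition (iii) of the main theorem of [HSV], as printed in the arXiv version, compares only the values at adjacent corners. Consider the proposed extremal Betti numbers
$$\beta_{1,5}(I)=1,\qquad\beta_{2,5}(I)=3,\qquad\beta_{3,5}(I)=1 .$$
In the notation of that paper, $\mathbf v^3=(1,1,1)$ and $\mathbf v^2=(1,2)$. Condition (iii) reads $1\le4$, $3+3\le6$ and $3+1\le4$, so it holds.

For $S/I$, however, the corners are $(4,1),(3,2),(2,3)$, and (2) gives $(g_1,g_2,g_3)=(4,3,0)$. So no such ideal exists.

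One can also see this directly. A strongly stable example would contain $x_1(x_1,\dots,x_4)$. Its three cubic generators with last variable $x_3$ would then be $x_2^2x_3$, $x_2x_3^2$ and $x_3^3$. It would therefore contain $(x_1,x_2)^3$ and have no quartic generator in $x_1,x_2$.

The contributions of all earlier corners must be accumulated, as in (2). The recursive construction in the proof in [HSV] does accumulate them.

### Simplicial complexes

**Corollary D.** *Let $F=S$ and let all $b_s>0$. A squarefree monomial ideal $I\subset S$ such that $S/I$ has type $(Y,b)$ and $P_{S/I}=P$ exists if and only if $D\le n$ and $(P,b)=(P_w,b(w))$ for an admissible $w$.*

*Proof.* A squarefree monomial ideal has no syzygies of degree greater than $n$. Together with Theorem A, this gives necessity.

Conversely, replace each minimal generator $x_{l_1}\cdots x_{l_d}$ of $L_w$, where $l_1\le\dots\le l_d$, by $x_{l_1}x_{l_2+1}\cdots x_{l_d+d-1}$. For strongly stable ideals this operation preserves all graded Betti numbers [AHH]. The new generators lie in $S$, because $(l_d,d-1)\in Y$ and $D\le n$. ∎

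This characterizes the $f$-vectors of simplicial complexes jointly with all extremal Betti numbers of their Stanley–Reisner rings. By Hochster's formula, the problem solved in [BK] concerns those of internal degree $n$.
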